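\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,mathrsfs,booktabs,array}
\usepackage[textheight=21cm,textwidth=6.0in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zt}{\mathbb Z/2\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\tC}{\widetilde C}

\title[Finite subgroups of generalized cactus groups]{Finite subgroups of generalized cactus groups by deletion of vertices}
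\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Junseok Kim's classification of the finite subgroups of generalized cactus groups, valid for every Coxeter system. The defining presentation exhibits amalgamated products, and these yield an exact recursion for the isomorphism types of finite subgroups. Each step of the recursion deletes one vertex of the Coxeter diagram, or two vertices exchanged by a symmetry. Solving it gives both directions of the classification at once. The proof uses neither cube complexes nor the homomorphism onto the Coxeter group, and the groups in the classification do not have to be constructed separately.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $(W,S)$ be a Coxeter system, where $S$ may be infinite. A subset $T\subseteq S$ is \emph{spherical} if $W_T=\langle T\rangle$ is finite. We denote by $\cI(T)$ the set of nonempty spherical subsets of $T$ that are connected in the Coxeter diagram. We write $I\perp J$ if $I$ and $J$ are disjoint and no edge joins them. For $J\in\cI(S)$, the longest element $\omega_J$ of $W_J$ permutes $J$ by conjugation. This permutation is the \emph{opposition} of $J$, and we write $\omega_J(I)$ for the image of $I\subseteq J$. The \emph{generalized cactus group} $C_W$ has one generator $\sigma_I$ for each $I\in\cI(S)$, and relations
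\begin{equation}\label{eq:presentation}
 \sigma_I^2=1,\qquad
 [\sigma_I,\sigma_J]=1\quad(I\perp J),\qquad
 \sigma_J\sigma_I\sigma_J=\sigma_{\omega_J(I)}\quad(I\subsetneq J).
\end{equation}
In type $A_{n-1}$ it is the \emph{cactus group} $J_n$.

These groups arose in the work of Davis, Januszkiewicz, and Scott on blow-ups of reflection tilings \cite{DJS03}, and $J_n$ arose again in that of Henriques and Kamnitzer on coboundary categories \cite{HK06}. Bellingeri, Chemin, and Lebed showed that $J_n$ has no odd torsion \cite{BCL24}. Genevois studied $J_n$, and later the larger class of quandle products, through the median geometry of Cayley graphs, and raised the problem of describing their finite subgroups \cite{Genevois25,GenevoisQuandle}. Kim \cite{Kim26} solved this problem for all the groups $C_W$. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Kim26}, which we now state.

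Let $P_n$ be a Sylow $2$-subgroup of the symmetric group $S_n$. Put $\cW_0=\{1\}$ and $\cW_{a+1}=\cW_a\wr\Zt$, where $G\wr\Zt=(G\times G)\rtimes\Zt$ with $\Zt$ swapping the factors.

\begin{maintheorem}[Kim, Marashdeh]\label{thm:mainA}
Let $n\geq2$ have binary expansion $\sum_j2^{a_j}$. For a finite group $F$, the following are equivalent:
\begin{enumerate}
 \item $F\hookrightarrow J_n$;
 \item $F\hookrightarrow P_n$;
 \item $F\hookrightarrow\prod_j\cW_{a_j}$.
\end{enumerate}
\end{maintheorem}

Marashdeh's independent work \cite{Marashdeh26} is known to us only through the account in \cite{Kim26}. For the general statement, let
\begin{equation}\label{eq:Bfamily}
 \sB_m=\Bigl\{\,\prod_{j=1}^k(\Zt\times\cW_{a_j})\ :\ k\geq0,\ a_j\geq0,\ \sum_{j=1}^k2^{a_j}=m\Bigr\},
\end{equation}
where the $a_j$ need not be distinct and $\sB_0$ consists of the trivial group. Table~\ref{tab:classification} assigns a list $\sL(X)$ to each finite irreducible type $X$. If $T$ is spherical with components of types $X_1,\ldots,X_r$, then $\sL(T)$ denotes the list of all products $H_1\times\cdots\times H_r$ with $H_i\in\sL(X_i)$. The empty product is the trivial group.

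\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}ll@{}}
\toprule
$X$ & $\sL(X)$\\
\midrule
$A_n$, $n\geq1$ & $\{P_{n+1}\}$\\
$B_n$, $n\geq2$ & $\sB_n$\\
$D_n$, $n\geq4$ & $\sB_{2\lfloor n/2\rfloor}\cup\{\cW_2\times H:H\in\sB_{n-3}\}$\\
$E_6$ & $\{\cW_2\times(\Zt)^2\}$\\
$E_7$ & $\{(\Zt)^7,\ \cW_2\times(\Zt)^4\}$\\
$E_8$ & $\{(\Zt)^8,\ \cW_2\times(\Zt)^5,\ \cW_2^2\times(\Zt)^2,\ \cW_3\times\Zt\}$\\
$F_4$ & $\{(\Zt)^4\}$\\
$H_3$ & $\{(\Zt)^3\}$\\
$H_4$ & $\{(\Zt)^4,\ \cW_2\times\Zt\}$\\
$I_2(p)$, $p\geq5$ odd & $\{\Zt\}$\\
$I_2(p)$, $p\geq6$ even & $\{(\Zt)^2\}$\\
\bottomrule
\end{tabular}
\par\vspace{6pt}
\caption{The lists of \cite{Kim26}.}
\label{tab:classification}
\end{table}

\begin{maintheorem}[Kim]\label{thm:mainB}
For every Coxeter system $(W,S)$ and every finite group $F$, the following are equivalent:
\begin{enumerate}
 \item $F\hookrightarrow C_W$;
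 \item $F\hookrightarrow C_{W_T}$ for some spherical $T\subseteq S$;
 \item $F\hookrightarrow H$ for some spherical $T\subseteq S$ and some $H\in\sL(T)$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Kim26} rests on the theorem that the Cayley graph of $C_W$ is median. It describes the cube stabilizers in the resulting CAT(0) cube complex, embeds them into $W$, and bounds them type by type, using computations with signed permutations in types $B$ and $D$. A second set of arguments then constructs each listed group inside $C_W$.

We work with the presentation instead. Removing a generator $\sigma_M$ with $M$ maximal splits the group as an amalgamated product, and a finite subgroup of an amalgamated product is conjugate into a factor. This gives the reduction to spherical subsets immediately. Carried out in the presence of a diagram involution, it also gives a \emph{deletion formula} (Corollary~\ref{cor:deletion}). For example, if $W$ is finite and irreducible with trivial opposition, the formula says that $F\hookrightarrow C_W$ if and only if $F\hookrightarrow C_{W_{S\setminus\{s\}}}\times\Zt$ for some $s\in S$. The formula is an equality, so upper bounds and realizations are obtained together, and each row of Table~\ref{tab:classification} becomes a short calculation. The only external inputs are the three classical facts in Subsection~\ref{subsec:standard}.

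Several ideas come from earlier work. Our splitting is modeled on Green's splitting of a graph product over the link of a vertex \cite[Lemma~3.20]{Green90}, and using it to locate finite subgroups is a standard argument for graph products. The injectivity statement in Lemma~\ref{lem:splitting} is a case of \cite[Corollary~3.7]{GenevoisQuandle}, and Proposition~\ref{prop:localization} is part of \cite[Theorem~2.6]{Kim26}; we reprove both. Semidirect product decompositions of $J_n$ appear in \cite{BCL24,Genevois25}. The closest precursor of the deletion formula is Kim's treatment of the exceptional types, where cube stabilizers are bounded by passing to proper subdiagrams. In particular, the extensions by $\Zt$ used below, and the change of generator in Lemma~\ref{lem:extensions}(1), occur there for $E_6$ \cite[Lemmas~6.2 and~6.3]{Kim26}. What we add is an exact formula for an arbitrary diagram involution, its derivation from the presentation, and its use in all types, including the infinite families.

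Section~\ref{sec:common} establishes the splitting and the deletion formula. Section~\ref{sec:typeA} proves Theorem~\ref{thm:mainA}. Sections~\ref{sec:typeB}--\ref{sec:small} evaluate the formula in the remaining types, and Section~\ref{sec:proofB} deduces Theorem~\ref{thm:mainB}.

\section{Preliminaries and the deletion formula}\label{sec:common}

\subsection{Standard facts}\label{subsec:standard}
We use the following results without proof.

\begin{enumerate}
\item[(F1)] Let $G=G_1*_{G_0}G_2$ be the pushout of two injective homomorphisms $G_0\to G_1$ and $G_0\to G_2$. Then $G_1$ and $G_2$ embed into $G$, and every finite subgroup of $G$ is conjugate into $G_1$ or $G_2$ \cite[Sections~I.1.2 and~I.4.3]{Serre80}.
\item[(F2)] For $T\subseteq S$, the pair $(W_T,T)$ is the Coxeter system of the subdiagram on $T$. The finite irreducible types are those in Table~\ref{tab:classification}, and their diagrams are trees \cite[Section~2.4 and Appendix~A1]{BB05}. Opposition is the unique nontrivial diagram automorphism in types $A_n$ with $n\geq2$, $D_n$ with $n$ odd, $E_6$, and $I_2(p)$ with $p$ odd. It is trivial in all other types \cite[Remark~3.1.2]{DJS03}.
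\item[(F3)] If $n=\sum_j2^{a_j}$ is the binary expansion, then $P_n\cong\prod_j\cW_{a_j}$ \cite[Section~5.9]{Hall59}.
\end{enumerate}

\subsection{Amalgamated products}
Call $\cF\subseteq\cI(S)$ an \emph{ideal} if $\cI(J)\subseteq\cF$ for every $J\in\cF$. Let $C(\cF)$ be the group with generators $\sigma_I$, $I\in\cF$, and those relations \eqref{eq:presentation} in which $I,J\in\cF$. Spherical sets are finite, so every finite subset of an ideal lies in a finite subideal. A diagram automorphism $\alpha$ satisfies $\alpha(\omega_J(I))=\omega_{\alpha(J)}(\alpha(I))$. Hence, if $\alpha$ is an automorphism of a subdiagram $T$ and preserves an ideal $\cF\subseteq\cI(T)$, it acts on $C(\cF)$ by $\sigma_I\mapsto\sigma_{\alpha(I)}$.

For a maximal member $M$ of an ideal $\cF$, put
\[
 \cK_M=\{I\in\cF:I\subsetneq M\text{ or }I\perp M\},\qquad
 \cK_M^+=\cK_M\cup\{M\}.
\]
The families $\cK_M$, $\cK_M^+$, and $\cF\setminus\{M\}$ are again ideals.

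\begin{lemma}\label{lem:splitting}
For ideals $\cE\subseteq\cF$, the natural map $C(\cE)\to C(\cF)$ is injective. If $M$ is a maximal member of $\cF$, then $C(\cK_M^+)=C(\cK_M)\rtimes\langle\sigma_M\rangle$ with $\sigma_M$ of order two, and
\begin{equation}\label{eq:splitting}
 C(\cF)=C(\cF\setminus\{M\})*_{C(\cK_M)}C(\cK_M^+).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be the automorphism of the subdiagram $M\cup\{s:\{s\}\perp M\}$ that is opposition on $M$ and fixes the other vertices. It preserves $\cK_M$, and $\alpha^2=1$. Since $M$ is maximal, the defining relations of $C(\cF)$ that contain $\sigma_M$ amount to
\begin{equation}\label{eq:Mrelations}
 \sigma_M^2=1,\qquad \sigma_M\sigma_I\sigma_M=\sigma_{\alpha(I)}\quad(I\in\cK_M).
\end{equation}
This gives the semidirect product, so $C(\cK_M)\to C(\cK_M^+)$ is injective. It also shows that $C(\cF)$ has the presentation of the pushout \eqref{eq:splitting}. Only the first assertion remains to be proved.

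Suppose that $\cF$ is finite, and use induction on $|\cF|$. If $\cE\neq\cF$, choose $M$ maximal in $\cF\setminus\cE$. Since $\cE$ is an ideal, $M$ is maximal in $\cF$. By induction, both $C(\cE)$ and $C(\cK_M)$ embed into $C(\cF\setminus\{M\})$. Thus (F1) applies to \eqref{eq:splitting} and shows that $C(\cF\setminus\{M\})$, and hence $C(\cE)$, embeds into $C(\cF)$.

In general, a word in the generators of $C(\cE)$ that is trivial in $C(\cF)$ is a trivial word of $C(\cF')$ for some finite ideal $\cF'\subseteq\cF$. By the finite case it is trivial in $C(\cE\cap\cF')$, and therefore in $C(\cE)$.
\end{proof}

From now on we regard every $C(\cF)$ as a subgroup of $C_W$. This applies in particular to $C_T:=C(\cI(T))=C_{W_T}$ for $T\subseteq S$. If $T\perp T'$, then $C_{T\cup T'}=C_T\times C_{T'}$ by \eqref{eq:presentation}.

\subsection{Reduction to finite Coxeter groups}

\begin{proposition}\label{prop:localization}
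Every finite subgroup $F\leq C_W$ is conjugate into $C_T$ for some spherical $T\subseteq S$.
\end{proposition}

\begin{proof}
Choose a finite ideal $\cF$ of least cardinality such that $F$ is conjugate into $C(\cF)$. For each maximal member $M$ of $\cF$, (F1) and \eqref{eq:splitting} show that $F$ is conjugate into $C(\cF\setminus\{M\})$ or $C(\cK_M^+)$. Minimality forces $\cF=\cK_M^+$. Hence $M\perp M'$ for any two distinct maximal members. Their union $T$ is therefore spherical, and $\cF\subseteq\cI(T)$.
\end{proof}

\subsection{Deleting vertices}
For the rest of this section, $(W,S)$ is finite and irreducible, and $\theta$ is a diagram automorphism with $\theta^2=1$. For a $\theta$-invariant ideal $\cF$, put
\[
 \tC(\cF)=C(\cF)\rtimes\langle t\rangle,\qquad t\sigma_It=\sigma_{\theta(I)},
\]
where $t$ has order two even if $\theta$ is trivial. We write $\tC_N=\tC(\cI(N))$ for $\theta$-invariant $N\subseteq S$, and
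\[
 G_\theta=\tC(\cI(S)\setminus\{S\}).
\]
If $\theta$ is the opposition of $S$, then $G_\theta\cong C_W$ by Lemma~\ref{lem:splitting}, with $t$ corresponding to $\sigma_S$. Another choice of $\theta$ will be needed only in type $D_n$ with $n$ even.

\begin{theorem}\label{thm:deletion}
Every finite subgroup $F\leq G_\theta$ is conjugate into $C_{S\setminus\{s\}}$ or into $\tC_{S\setminus\{s,\theta(s)\}}$ for some $s\in S$.
\end{theorem}

\begin{proof}
Choose a minimal $\theta$-invariant ideal $\cF\subseteq\cI(S)\setminus\{S\}$ such that $F$ is conjugate into $\tC(\cF)$. The diagram is a finite tree, and $\theta$ preserves its center, which is a vertex or an edge. So there is a vertex $r$ equal or adjacent to $\theta(r)$. If no member of $\cF$ contains $r$, then $\tC(\cF)\leq\tC_{S\setminus\{r,\theta(r)\}}$ and we are done.

Otherwise, let $M$ be a maximal member of $\cF$ containing $r$. Then $\theta(M)$ is also maximal, and $M\not\perp\theta(M)$. Thus $\cF'=\cF\setminus\{M,\theta(M)\}$ is a $\theta$-invariant ideal containing $\cK_M$. We claim that
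\begin{equation}\label{eq:twisted}
 \tC(\cF)=
 \begin{cases}
  \tC(\cF')*_{\tC(\cK_M)}\tC(\cK_M^+)&\text{if }\theta(M)=M,\\[2pt]
  \tC(\cF')*_{C(\cK_M)}C(\cK_M^+)&\text{if }\theta(M)\neq M.
 \end{cases}
\end{equation}
In the first case, $\tC(\cF)$ is obtained from $\tC(\cF')$ by adding the generator $\sigma_M$, the relations \eqref{eq:Mrelations}, and the relation $t\sigma_Mt=\sigma_M$. The same additions turn $\tC(\cK_M)$ into $\tC(\cK_M^+)$, which proves the claim. In the second case, no defining relation of $C(\cF)$ contains both $\sigma_M$ and $\sigma_{\theta(M)}$. Those containing $\sigma_{\theta(M)}$ are the $t$-conjugates of \eqref{eq:Mrelations}, so they are redundant in $\tC(\cF)$. We discard them and eliminate the generator $\sigma_{\theta(M)}=t\sigma_Mt$. What is left is the presentation of $\tC(\cF')$ with the generator $\sigma_M$ and the relations \eqref{eq:Mrelations} added. This again proves the claim. In both cases the amalgamating maps are injective by Lemma~\ref{lem:splitting}.

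By (F1) and the minimality of $\cF$, the group $F$ is conjugate into the right-hand factor of \eqref{eq:twisted}. Since $S$ is connected and $M\neq S$, some vertex $s\notin M$ is adjacent to $M$. No member of $\cK_M^+$ contains $s$, so $C(\cK_M^+)\leq C_{S\setminus\{s\}}$. If $\theta(M)=M$, no member contains $\theta(s)$ either, so $\tC(\cK_M^+)\leq\tC_{S\setminus\{s,\theta(s)\}}$.
\end{proof}

\subsection{Classes of finite groups}
For a group $G$, let $[G]$ be the class of finite groups that embed into $G$. For classes $x,y$ of finite groups closed under isomorphisms and subgroups, we write $x\leq y$ for inclusion and $x+y$ for the union. We write $xy$ for the class of groups that embed into some $H\times K$ with $H\in x$ and $K\in y$. Both operations are commutative, associative, and monotone, and multiplication distributes over addition. If $x\leq y$, then $x+y=y$, so a term contained in another term of a sum may be dropped. A finite subgroup of a direct product lies in the product of its two projections, and hence
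\[
 [G\times G']=[G][G'].
\]
For a list of groups $\mathscr H$, put $[\mathscr H]=\sum_{H\in\mathscr H}[H]$. For a Coxeter diagram $X$, we abbreviate $[C_{W(X)}]$ to $[X]$. The empty diagram, also denoted by $A_0$ or $B_0$, has class $1=[\{1\}]$. Our goal is to show that $[X]=[\sL(X)]$ for each row of Table~\ref{tab:classification}. We set
\[
 z=[\Zt],\qquad w=[\cW_2],\qquad v=[\cW_3],\qquad p_n=[P_n],\qquad b_n=[\sB_n],
\]
with $p_0=1$. Note that $1\leq z$ and $z^2\leq w$.

\begin{corollary}[Deletion formula]\label{cor:deletion}
We have
\begin{equation}\label{eq:deletion}
 [G_\theta]=\sum_{s\in S}\bigl([C_{S\setminus\{s\}}]+[\tC_{S\setminus\{s,\theta(s)\}}]\bigr),
\end{equation}
and the term $[C_{S\setminus\{s\}}]$ may be omitted when $\theta(s)=s$. If the opposition of $S$ is trivial, then
\begin{equation}\label{eq:central}
 [C_W]=z\sum_{s\in S}[C_{S\setminus\{s\}}].
\end{equation}
\end{corollary}

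\begin{proof}
Theorem~\ref{thm:deletion} gives one inclusion in \eqref{eq:deletion}. The other holds because every group on the right is a subgroup of $G_\theta$. If $\theta(s)=s$, then $C_{S\setminus\{s\}}\leq\tC_{S\setminus\{s\}}$. For \eqref{eq:central}, take $\theta=1$.
\end{proof}

The next lemma evaluates the terms $[\tC_N]$. Its second part is the index-two case of the Krasner--Kaloujnine embedding argument.

\begin{lemma}\label{lem:extensions}
Let $N\subseteq S$ be $\theta$-invariant.
\begin{enumerate}
\item Suppose that $N=N'\cup L$ with $N'\perp L$, and that either $\theta$ fixes $L$ pointwise, or $L$ is connected and $\theta$ restricts to its opposition. Then $\tC_N\cong\tC_{N'}\times C_L$.
\item Suppose that $N=M\cup\theta(M)$ with $M\perp\theta(M)$, and that $[C_M]=[P]$ for a finite group $P$. Then $[\tC_N]=[P\wr\Zt]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $t'=t$ in the first case and $t'=t\sigma_L$ in the second. Then $t'$ is an involution outside $C_N=C_{N'}\times C_L$. It centralizes $C_L$ and acts on $C_{N'}$ as $t$ does.

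(2) We have $\tC_N\cong C_M\wr\Zt$, and this group contains $P\wr\Zt$. Let $F$ be a finite subgroup, and put $F_0=F\cap(C_M\times C_M)$. If $F=F_0$, then $F\hookrightarrow P\times P$. Otherwise $F$ contains an element $(g,g')t$. After conjugating by $(1,g)$, we may assume that $F$ contains $u=(1,h)t$ for some $h$. Let $H$ be the first projection of $F_0$. Since
\[
 u^2=(h,h)\qquad\text{and}\qquad u(x,y)u^{-1}=(y,hxh^{-1}),
\]
the finite group $H$ contains $h$ and the second projection of $F_0$. Therefore $F=\langle F_0,u\rangle\leq H\wr\Zt\hookrightarrow P\wr\Zt$.
\end{proof}

\section{Classification in type A}\label{sec:typeA}

The diagram $A_{n-1}$ is the path $s_1,\ldots,s_{n-1}$, with opposition $\theta(s_k)=s_{n-k}$. Put $J_0=J_1=\{1\}$. Together with (F3), the following result proves Theorem~\ref{thm:mainA}.

\begin{theorem}\label{thm:typeA}
For every $n\geq0$, we have $[J_n]=p_n$.
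\end{theorem}

\begin{proof}
We use induction, and may assume that $n\geq2$. Deleting $s_k$ leaves the group $J_k\times J_{n-k}$. For $k\leq n/2$, deleting $s_k$ and $s_{n-k}$ leaves $J_k\times J_{n-2k}\times J_k$. Here $\theta$ exchanges the outer paths and acts by opposition on the middle one, and any of these paths may be empty. By \eqref{eq:deletion} and Lemma~\ref{lem:extensions},
\[
 [J_n]=\sum_{1\leq k<n}[P_k\times P_{n-k}]
 +\sum_{1\leq k\leq n/2}[(P_k\wr\Zt)\times P_{n-2k}].
\]
Each group on the right is a $2$-subgroup of $S_n$, so it embeds into $P_n$. By (F3), one of them is isomorphic to $P_n$. Indeed, if $n$ is a power of two, take $k=n/2$ in the second sum. Otherwise take $k$ to be the largest power of two below $n$ in the first sum.
\end{proof}

In particular,
\begin{equation}\label{eq:Avalues}
 [A_1]=[A_2]=z,\qquad [A_3]=[A_4]=w,\qquad [A_5]=[A_6]=wz,\qquad [A_7]=v.
\end{equation}

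\section{Classification in type B}\label{sec:typeB}

We first find a recursion for the classes $b_n$. The definition \eqref{eq:Bfamily} and (F3) give
\begin{equation}\label{eq:brules}
 b_kb_l\leq b_{k+l}\quad(k,l\geq0),\qquad zp_m\leq b_m\quad(m\geq1).
\end{equation}
Every expression of an odd number as a sum of powers of two has a summand $1$. Hence
\begin{equation}\label{eq:odd}
 b_m=zb_{m-1}\qquad\text{and}\qquad p_m=p_{m-1}\leq b_{m-1}\qquad(m\text{ odd}).
\end{equation}

\begin{lemma}\label{lem:recursion}
For $n\geq1$, put $c_n=\sum_{k=0}^{n-1}b_kp_{n-k}$. Then $zc_n=b_n$. If $n$ is odd, then $c_n=b_{n-1}$.
\end{lemma}

\begin{proof}
We have $zc_n\leq b_n$ by \eqref{eq:brules}. Conversely, splitting off one factor writes any member of $\sB_n$ as $H\times\Zt\times P_{2^a}$ with $H\in\sB_{n-2^a}$. So $b_n\leq zc_n$.

Let $n$ be odd. If $k$ is even, then $b_kp_{n-k}\leq b_kb_{n-k-1}\leq b_{n-1}$. If $k$ is odd, then $b_kp_{n-k}=b_{k-1}zp_{n-k}\leq b_{n-1}$. The term with $k=n-1$ equals $b_{n-1}$.
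\end{proof}

The diagram $B_n$ is the path $s_1,\ldots,s_n$ with its first edge labeled $4$. We put $B_1=A_1$.

\begin{theorem}\label{thm:typeB}
For every $n\geq0$, we have $[B_n]=b_n$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, deleting $s_{k+1}$ leaves $B_k\sqcup A_{n-k-1}$. By \eqref{eq:central}, Theorem~\ref{thm:typeA}, and induction, $[B_n]=zc_n=b_n$.
\end{proof}

We shall need the values
\begin{equation}\label{eq:Bvalues}
 b_1=z,\qquad b_2=z^2,\qquad b_3=z^3,\qquad b_4=z^4+wz,\qquad b_6=z^6+wz^3.
\end{equation}

\section{Classification in type D}\label{sec:typeD}

The diagram $D_n$ consists of the path $s_3,\ldots,s_n$ and two vertices $s_1,s_2$ joined to $s_3$. We include $D_3=A_3$ and $D_2=A_1\sqcup A_1$. Let $\theta$ exchange $s_1$ and $s_2$ and fix the other vertices. For $S$ of type $D_n$, put
\[
 d_n=[C_S],\qquad e_n=[\tC_S],
\]
where $\tC_S=C_S\rtimes\langle t\rangle$ is defined in the same way when $n=2$. We compute $e_n$ first, since it satisfies the same recursion as $b_n$ for $n\geq3$.

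\begin{theorem}\label{thm:typeD}
We have $e_n=b_n+wb_{n-2}$ for $n\geq2$, and $d_n=b_{2\lfloor n/2\rfloor}+wb_{n-3}$ for $n\geq3$.
\end{theorem}

\begin{proof}
\emph{The classes $e_n$.} We have $e_2=[\Zt\wr\Zt]=w=b_2+wb_0$. Let $n\geq3$ and use induction. Deleting $s_1$ or $s_2$ leaves $A_{n-1}$, and deleting both leaves a copy of $A_{n-2}$ fixed pointwise by $\theta$. For $2\leq k<n$, deleting $s_{k+1}$ leaves $D_k\sqcup A_{n-k-1}$, with the second part fixed pointwise. By \eqref{eq:deletion} and Lemma~\ref{lem:extensions}(1),
\begin{equation}\label{eq:DG}
 [G_\theta]=p_n+zp_{n-1}+\sum_{k=2}^{n-1}e_kp_{n-k}=c_n+wc_{n-2},
\end{equation}
where the last step substitutes $e_k=b_k+wb_{k-2}$. The subgroup $G_\theta$ has index two in $\tC_S$. Outside it lies a central involution of $\tC_S$, namely $\sigma_S$ if $n$ is even and $t\sigma_S$ if $n$ is odd. Hence $e_n=z[G_\theta]=b_n+wb_{n-2}$ by Lemma~\ref{lem:recursion}.

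\emph{The classes $d_n$ for odd $n$.} Here $\theta$ is the opposition of $S$. So \eqref{eq:DG} and Lemma~\ref{lem:recursion} give $d_n=[G_\theta]=b_{n-1}+wb_{n-3}$.

\emph{The classes $d_n$ for even $n$.} We show by induction that $d_n=b_n$, starting from $d_2=z^2=b_2$. This suffices, because $wb_{n-3}=zp_4b_{n-4}\leq b_n$ for even $n\geq4$. For such $n$, \eqref{eq:central} and Lemma~\ref{lem:recursion} give
\[
 d_n=z\Bigl(p_n+\sum_{k=2}^{n-1}d_kp_{n-k}\Bigr),\qquad
 b_n=z\Bigl(p_n+\sum_{k=1}^{n-1}b_kp_{n-k}\Bigr).
\]
Regard $p_n=b_0p_n$ as the term with $k=0$. By induction, the two brackets have the same terms with $k$ even. These include $zb_{n-2}$ and $wb_{n-4}$, for $k=n-2$ and $k=n-4$. The terms with $k$ odd may therefore be dropped, since \eqref{eq:brules} and \eqref{eq:odd} give
\begin{align*}
 d_kp_{n-k}&\leq(b_{k-1}+wb_{k-3})\,b_{n-k-1}\leq b_{n-2}+wb_{n-4},\\
 b_kp_{n-k}&\leq zb_{k-1}b_{n-k-1}\leq zb_{n-2}.
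\end{align*}
Thus $d_n=b_n$.
\end{proof}

Using \eqref{eq:Bvalues} and $z^2\leq w$, we obtain
\begin{equation}\label{eq:Dvalues}
 e_4=d_5=wz^2,\qquad d_6=z^6+wz^3,\qquad d_7=wz^4+w^2z.
\end{equation}

\section{\texorpdfstring{Classification in types $E_6$, $E_7$, and $E_8$}{Classification in types E6, E7, and E8}}\label{sec:typeE}

The diagram $E_n$ consists of the path $s_2,\ldots,s_n$ and a vertex $s_1$ joined to $s_4$.

\begin{theorem}\label{thm:typeE}
We have
\[
 [E_6]=wz^2,\qquad [E_7]=z^7+wz^4,\qquad [E_8]=z^8+wz^5+w^2z^2+vz.
\]
\end{theorem}

\begin{proof}
The opposition $\theta$ of $E_6$ reverses the path and fixes $s_1$. Deleting a single vertex moved by $\theta$ leaves $D_5$ or $A_1\sqcup A_4$, with classes $wz^2$ and $wz$. The other terms of \eqref{eq:deletion} correspond to the four orbits of $\theta$. They are given by Lemma~\ref{lem:extensions}, \eqref{eq:Avalues}, and \eqref{eq:Dvalues}:
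\[
\begin{array}{c|c|l|c}
 \text{deleted}&N&\text{action of $\theta$ on $N$}&[\tC_N]\\ \hline
 s_1&A_5&\text{opposition}&wz^2\\
 s_4&A_2\sqcup A_2\sqcup A_1&\text{exchanges the copies of $A_2$}&wz\\
 s_3,s_5&A_1\sqcup A_1\sqcup A_2&\text{exchanges the copies of $A_1$, trivial on $A_2$}&wz\\
 s_2,s_6&D_4&\text{exchanges two leaves}&e_4=wz^2
\end{array}
\]
The sum of all these terms is $wz^2$.

For $E_7$ and $E_8$ we apply \eqref{eq:central}, whose terms are as follows.
\[
\begin{array}{c|cc|cc}
 s&E_7\setminus\{s\}&\text{class}&E_8\setminus\{s\}&\text{class}\\ \hline
 s_1&A_6&wz&A_7&v\\
 s_2&D_6&z^6+wz^3&D_7&wz^4+w^2z\\
 s_3&A_1\sqcup A_5&wz^2&A_1\sqcup A_6&wz^2\\
 s_4&A_1\sqcup A_2\sqcup A_3&wz^2&A_1\sqcup A_2\sqcup A_4&wz^2\\
 s_5&A_4\sqcup A_2&wz&A_4\sqcup A_3&w^2\\
 s_6&D_5\sqcup A_1&wz^3&D_5\sqcup A_2&wz^3\\
 s_7&E_6&wz^2&E_6\sqcup A_1&wz^3\\
 s_8&&&E_7&z^7+wz^4
\end{array}
\]
The classes for $E_7$ add up to $z^6+wz^3$. Multiplying by $z$ gives $[E_7]$, which is the last entry for $E_8$. The classes for $E_8$ then add up to $z^7+wz^4+w^2z+v$, and multiplying by $z$ gives $[E_8]$.
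\end{proof}

\section{\texorpdfstring{Classification in types $F$, $H$, and $I_2$}{Classification in types F, H, and I2}}\label{sec:small}

The diagrams $I_2(p)$, $F_4$, $H_3$, and $H_4$ are paths with successive edge labels $(p)$, $(3,4,3)$, $(5,3)$, and $(5,3,3)$.

\begin{theorem}\label{thm:small}
For $p\geq5$, the class $[I_2(p)]$ is $z$ if $p$ is odd and $z^2$ if $p$ is even. Moreover, $[F_4]=z^4$, $[H_3]=z^3$, and $[H_4]=z^4+wz$.
\end{theorem}

\begin{proof}
For odd $p$, opposition exchanges the two vertices, and \eqref{eq:deletion} gives $[I_2(p)]=[A_1]+[\tC_\emptyset]=z$. In the other cases \eqref{eq:central} applies. It gives $[I_2(p)]=z[A_1]=z^2$ for even $p$, and
\begin{align*}
 [F_4]&=z\bigl([B_3]+[A_1][A_2]\bigr)=z(z^3+z^2)=z^4,\\
 [H_3]&=z\bigl([A_2]+[A_1]^2+[I_2(5)]\bigr)=z(z+z^2+z)=z^3,\\
 [H_4]&=z\bigl([A_3]+[A_1][A_2]+[I_2(5)][A_1]+[H_3]\bigr)=z(w+z^2+z^3)=z^4+wz.\qedhere
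\end{align*}
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:mainB}}{Proof of Theorem B}}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:mainB}]
Proposition~\ref{prop:localization} gives $(1)\Rightarrow(2)$, and Lemma~\ref{lem:splitting} gives $(2)\Rightarrow(1)$. Neither result requires $S$ to be finite. Theorems~\ref{thm:typeA}, \ref{thm:typeB}, \ref{thm:typeD}, \ref{thm:typeE}, and~\ref{thm:small} show that $[X]=[\sL(X)]$ for every finite irreducible type $X$. If $T$ is spherical with components of types $X_1,\ldots,X_r$, it follows that
\[
 [C_{W_T}]=\prod_{i=1}^r[X_i]=\prod_{i=1}^r[\sL(X_i)]=[\sL(T)].
\]
This proves $(2)\Leftrightarrow(3)$.
\end{proof}

\begin{remark}
Much of Table~\ref{tab:classification} can be stated uniformly. By \eqref{eq:Bfamily}, we have $b_7=z^7+wz^4$ and $b_8=z^8+wz^5+w^2z^2+vz$. Comparing with the results above, we see that $[X]=b_n$ for every finite irreducible type $X\neq F_4$ of rank $n$ whose opposition is trivial.
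\end{remark}

\begin{thebibliography}{99}

\bibitem{BCL24}
P.~Bellingeri, H.~Chemin, and V.~Lebed, \emph{Cactus groups, twin groups, and right-angled Artin groups}, J. Algebraic Combin. \textbf{59} (2024), 153--178.

\bibitem{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{DJS03}
M.~Davis, T.~Januszkiewicz, and R.~Scott, \emph{Fundamental groups of blow-ups}, Adv. Math. \textbf{177} (2003), 115--179.

\bibitem{Genevois25}
A.~Genevois, \emph{Cactus groups from the viewpoint of geometric group theory}, Topology Proc. (2025); arXiv:2212.03494.

\bibitem{GenevoisQuandle}
A.~Genevois, \emph{Beyond graph products and cactus groups: quandle products of groups}, arXiv:2505.09194, 2025.

\bibitem{Green90}
E.~R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{Hall59}
M.~Hall, Jr., \emph{The theory of groups}, Macmillan, 1959.

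\bibitem{HK06}
A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

\bibitem{Kim26}
Junseok Kim, \emph{Classification of finite subgroups of generalized cactus groups}, arXiv:2610.27721, 2026.

\bibitem{Marashdeh26}
M.~F. Marashdeh, manuscript on finite subgroups of cactus groups, 2026, as cited in \cite{Kim26}.

\bibitem{Serre80}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
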